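\documentclass{amsart}

\def\F{{\bf F}} \def\Q{{\bf Q}} \def\Z{{\bf Z}}

\newtheorem{Lemma}{Lemma}
\newtheorem*{Proposition}{Proposition}
\newtheorem*{Theorem}{Theorem}

\begin{document}

\title[A short proof of Ruppert's bound]{A short proof of Ruppert's bound for absolute irreducibility modulo $p$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $f\in\Z[x,y]$ be absolutely irreducible, of degree $m\ge1$ in $x$ and $n\ge1$ in $y$, and of height $H$. Ruppert proved that $f$ stays absolutely irreducible modulo every prime $p>[m(n+1)n^2+(m+1)(n-1)m^2]^{mn+\frac{n-1}{2}}\cdot H^{2mn+n-1}$. We give a short self-contained proof which uses no structure theory of differential forms, no partial fractions and no case distinctions. The same argument lowers the exponent of $H$ to $2mn$, with a different constant.
\end{abstract}

\maketitle

\section{Introduction}

By a classical result of Ostrowski and Noether (see \cite{N}), an absolutely irreducible polynomial $f\in\Z[x,y]$ loses this property modulo only finitely many primes. These primes can be much larger than the height $H(f)$, the largest absolute value of a coefficient. For instance, $(x-2)y+x^{16}+1$ is absolutely irreducible of height $2$ and acquires the factor $x-2$ modulo $65537$. Explicit bounds were given by Ruppert \cite{R1} in terms of the total degree and by Zannier \cite{Z} in terms of the two partial degrees. The subject of this note is the following sharpening of Zannier's bound.

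\begin{Theorem}[Ruppert \cite{R2}]
Suppose that $f\in\Z[x,y]$ is absolutely irreducible, $\deg_xf=m\ge1$ and $\deg_yf=n\ge1$. Then $f\bmod p$ is absolutely irreducible for every prime
$$p>[m(n+1)n^2+(m+1)(n-1)m^2]^{mn+\frac{n-1}{2}}\cdot H(f)^{2mn+n-1}.$$
\end{Theorem}

Ruppert regards the equation $(r/f)_y=(s/f)_x$ as a linear system for the coefficients of two polynomials $r,s$ and applies Hadamard's inequality to a minor. We keep this framework. The work lies in showing that the system detects reducibility, and we simplify both directions.

For reducible $f$ a nonzero solution is needed. In \cite{R2} it comes from three separate constructions, according to whether $f$ has a repeated factor and whether the degree of a factor vanishes in the ground field. We use only the first of Ruppert's formulas, but apply it to factors with indeterminate coefficients, in the spirit of \cite{N}. This gives an identity over $\Z$ which covers all cases at once.

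For irreducible $f$ in characteristic $0$ nonzero solutions must be excluded. In \cite{R2} this rests on the structure theorem for closed $1$-forms from \cite{R1}. The treatments of Shaker \cite{S} and Bus\'e and Ch\`eze \cite{BC} use de Rham cohomology. The simplest earlier argument known to us, and the closest to ours, is due to Gao \cite{G}. In our notation, he splits $f$ over an algebraic closure of the field of rational functions in $x$, expands $r/f$ and $s/f$ in partial fractions, differentiates the expansions to see that the residues $s/f_y$ are constant, and groups the conjugate roots. We take from him the idea of showing that $s/f_y$ is constant, but obtain this by differentiating the equation once and reducing modulo $f$. No roots, expansions or conjugates are needed. The congruence that we reach, $f_y\,Ds\equiv s\,Df_y$ in the notation of section 3, occurs as a test for constant residues in Lecerf's factorization algorithms \cite{L}.

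Section 2 states the two directions as lemmas and deduces the theorem, and section 3 proves the lemmas. Beyond basic algebra, only Hadamard's inequality is assumed. In section 4, which is not needed for the theorem, we shrink the linear system and obtain the following supplement.

\begin{Proposition}
For $f$ as in the theorem, $f\bmod p$ is absolutely irreducible for every prime
$$p>m^{mn-m+n}\,n^{mn+m-n}\,[(m+1)(n+1)]^{mn+\frac12}\cdot H(f)^{2mn}.$$
\end{Proposition}

In \cite{R2} Ruppert shows, assuming the Bouniakowsky conjecture, that his exponent $2mn+n-1$ is optimal for $n=1$. He expects that it is not optimal for $n\ge2$, and the proposition confirms this. For $n=2$ and $m\ge2$, exponents smaller than ours are already reported in \cite{R2}.

\section{A determinantal criterion}

Subscripts $x$ and $y$ denote partial derivatives. We put $\deg f=(\deg_xf,\deg_yf)$ and compare degrees componentwise; only the zero polynomial satisfies a negative degree bound. Fix $m,n\ge1$ and call a pair of polynomials $(r,s)$ {\it admissible} if
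$$\deg r\le(m-1,n)\quad\mbox{and}\quad\deg s\le(m,n-2).$$
The admissible pairs have a basis consisting of $m(n+1)$ pairs $(x^iy^j,0)$ and $(m+1)(n-1)$ pairs $(0,x^iy^j)$, in total $N=2mn+n-1$. For $f$ of degree $(m,n)$ put
$$L_f(r,s)=f^2\left[\left(\frac rf\right)_y-\left(\frac sf\right)_x\right]=f\,(r_y-s_x)-rf_y+sf_x.$$
Let $M(f)$ be the matrix of the linear map $L_f$ on admissible pairs, with columns indexed by the above basis and rows by the monomials of degree $\le(2m,2n)$. If $f=\sum a_{\mu\nu}x^\mu y^\nu$, its columns are the coefficient vectors of
\begin{equation}\label{columns}
\begin{aligned}
L_f(x^iy^j,0)&=\sum_{\mu,\nu}(j-\nu)\,a_{\mu\nu}\,x^{i+\mu}y^{j+\nu-1},\\
L_f(0,x^iy^j)&=\sum_{\mu,\nu}(\mu-i)\,a_{\mu\nu}\,x^{i+\mu-1}y^{j+\nu}.
\end{aligned}
\end{equation}
In particular, each minor of $M(f)$ is a fixed polynomial over $\Z$ in the $a_{\mu\nu}$.

\begin{Lemma}
If $f$ has degree $(m,n)$ and is reducible over some field, then every $N\times N$ minor of $M(f)$ is zero.
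\end{Lemma}

\begin{Lemma}
If $f\in\overline\Q[x,y]$ is irreducible of degree $(m,n)$, then $L_f$ is injective on admissible pairs, that is, $M(f)$ has rank $N$.
\end{Lemma}

Granting the lemmas for the moment, we prove the theorem. By Lemma 2 the integer matrix $M(f)$ has an $N\times N$ minor $\Delta\ne0$. By (\ref{columns}) the entries have absolute value at most $nH(f)$ in the $m(n+1)$ columns of the first kind, and at most $mH(f)$ in the $(m+1)(n-1)$ columns of the second kind. Hadamard's inequality, applied to the rows, gives
$$0<|\Delta|\le[m(n+1)n^2+(m+1)(n-1)m^2]^{N/2}\cdot H(f)^N<p.$$
As $p>H(f)$, the polynomial $f\bmod p$ still has degree $(m,n)$, and $\Delta\bmod p$ is a nonzero $N\times N$ minor of $M(f\bmod p)$. By Lemma 1, $f\bmod p$ is irreducible over $\overline{\F}_p$. \qed

\section{Proofs of the two lemmas}

\begin{proof}[Proof of Lemma 1]
Let $f=gh$ with nonconstant $g,h$ of degrees $(m_1,n_1)$ and $(m_2,n_2)$, named so that $n_1\ge1$. Each minor of $M(gh)$ is a polynomial over $\Z$ in the coefficients of $g$ and $h$, and it suffices to show that the $N\times N$ minors vanish identically. We may therefore take these coefficients to be independent indeterminates, and work over the field that they generate over $\Q$. Put
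\begin{equation}\label{pair}
r=n_2\,g_xh-n_1\,gh_x,\qquad s=n_2\,g_yh-n_1\,gh_y.
\end{equation}
This pair is admissible, because the terms with $y^{n-1}$ in $s$ cancel. It is nonzero, because the substitution $g=1$ turns it into $-n_1(h_x,h_y)\ne(0,0)$. Finally $L_f(r,s)=0$, because $(g_x/g)_y=(g_y/g)_x$ and likewise for $h$. So the $N$ columns of $M(f)$ are linearly dependent.
\end{proof}

Note that we specialize the minors and not the pair (\ref{pair}), which may well become zero, for example when $g=h$. This is why repeated factors and positive characteristic need no separate treatment.

\begin{proof}[Proof of Lemma 2]
Let $K$ be the field of fractions of $\overline\Q[x,y]/(f)$. A nonzero polynomial of degree $<m$ in $x$, or of degree $<n$ in $y$, is not divisible by $f$ and so remains nonzero in $K$. In particular $f_y\ne0$ in $K$, and $K$ is an algebraic extension of $\overline\Q(x)$. The derivation $Du=f_yu_x-f_xu_y$ satisfies $Df=0$ and hence induces a derivation of $K$.

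Let $(r,s)$ be admissible with $f\,(r_y-s_x)=rf_y-sf_x$. Read in $K$, this polynomial identity and its derivative with respect to $y$ say that
$$rf_y=sf_x\quad\mbox{and}\quad Ds=sf_{xy}-rf_{yy}.$$
Together they give
$$f_y\,Ds=s\,(f_yf_{xy}-f_xf_{yy})=s\,Df_y,$$
so $\lambda=s/f_y\in K$ satisfies $D\lambda=0$. Applying $D$ to the minimal equation $\lambda^e+c_1\lambda^{e-1}+\dots+c_e=0$ of $\lambda$ over $\overline\Q(x)$, we get
$$f_y\cdot(c_1'\lambda^{e-1}+\dots+c_e')=0.$$
By minimality all $c_i'$ vanish. Thus the $c_i$ lie in $\overline\Q$, and so does $\lambda$.

Now $s-\lambda f_y$ is a polynomial of degree $<n$ in $y$ which vanishes in $K$, so it is the zero polynomial. Since $\deg_yf_y=n-1>\deg_ys$, this forces $\lambda=0$ and $s=0$. Then $rf_y=sf_x$ shows that $r$ vanishes in $K$, and $\deg_xr<m$ gives $r=0$.
\end{proof}

\section{A smaller exponent}

To prove the proposition, replace the $n+1$ basis pairs $(x^{m-1}y^j,0)$ by the single admissible pair $(f_x,0)$. This leaves a list of $N-n=2mn-1$ pairs. Let $M'(f)$ be the matrix whose columns are the coefficient vectors of their images under $L_f$. Its entries are again fixed polynomials over $\Z$ in the coefficients of $f$.

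Lemma 1 remains true for the maximal minors of $M'(f)$. Indeed, let $f=gh$ with indeterminate coefficients as in its proof. The coefficient of $x^{m-1}$ in the polynomial $r$ of (\ref{pair}) is $n_2m_1-n_1m_2$ times the coefficient of $x^m$ in $f$. Hence
$$\deg\left(r-\frac{n_2m_1-n_1m_2}{m}\,f_x\right)\le(m-2,n).$$
So the nonzero solution (\ref{pair}) is a linear combination of the pairs in our list, and the maximal minors of $M'(gh)$ vanish identically.

Now let $f\in\Z[x,y]$ be absolutely irreducible of degree $(m,n)$. Since $\deg_xf_x=m-1$, the pairs in the list are linearly independent. By Lemma 2, $M'(f)$ therefore has a maximal minor $\Delta'\ne0$.

Write $t=(m+1)(n+1)$ and $H=H(f)$. By (\ref{columns}) the columns of $M(f)$ of the first and second kind have Euclidean length at most $n\sqrt t\,H$ and $m\sqrt t\,H$ respectively. The new column
$$L_f(f_x,0)=\sum_{i\ge1,\,j\ge0}i\,a_{ij}\,L_f(x^{i-1}y^j,0)$$
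then has length at most $mtH\cdot n\sqrt t\,H$. Hadamard's inequality, this time for the columns, yields
\begin{align*}
|\Delta'|&\le(n\sqrt t\,H)^{(m-1)(n+1)}\cdot(m\sqrt t\,H)^{(m+1)(n-1)}\cdot mn\,t^{3/2}H^2\\
&=m^{mn-m+n}\,n^{mn+m-n}\,t^{mn+\frac12}\cdot H^{2mn}.
\end{align*}
A prime $p$ above this bound exceeds $H$ and does not divide $\Delta'$. Thus $f\bmod p$ has degree $(m,n)$ and $M'(f\bmod p)$ has a nonzero maximal minor, so $f\bmod p$ is irreducible over $\overline{\F}_p$. \qed

\end{document}
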